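\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\indiq}{\mathbf{1}}

\begin{document}

\title[Hawkes processes without moment conditions]{Hawkes processes on infinite graphs without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delattre, Fournier and Hoffmann built Hawkes processes on countable graphs under a weighted summability assumption, and proved uniqueness among the solutions with a finite weighted first moment. We first replace their assumption by the optimal one: the linear majorant of the system should not explode.

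We next ask whether uniqueness holds with no moment or growth condition, which they doubted. In the linear case, we characterise the kernels for which it holds whatever their amplitudes. In particular, it holds on every graph when all the kernels are multiples of one function.

We finally treat nonlinear nearest neighbour interactions, with a nonnegative kernel comparable to a power near $0$. For a nondecreasing Lipschitz rate function $h$ of regular growth, uniqueness holds if and only if $h$ is bounded or $\int^\infty x^{-1}\log^{-2}(2+x/h(x))dx=\infty$. Otherwise there is a continuum of global solutions with distinct laws.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In a Hawkes process, each event at a vertex of a network changes the rate of future events at the neighbouring vertices. On a finite network with Lipschitz rate functions, this rule determines the process, see Br\'emaud-Massouli\'e \cite{bm}. On an infinite one, it might also allow a cascade of events that has no first element and arrives from infinity in finite time.

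Infinite systems were constructed by Massouli\'e \cite{m}, Delattre-Fournier-Hoffmann \cite{dfh}, Hodara-L\"ocherbach \cite{hl} and Baars-Laeven-Mandjes \cite{blm}. See also Bezborodov-Kondratiev-Kutoviy \cite{bkk} for birth-and-death systems. For jump processes with bounded rates, Ganguly-Ramanan \cite{gr} prove well-posedness on a large class of graphs, including those of bounded degree, and give a graph on which it fails. For unbounded rates, the uniqueness results known to us exclude cascades from infinity by an a priori condition on the solution. Our aim is to decide when such a condition is needed.

\subsection{Setting}

Let $(\cS,\cE)$ be a countable directed graph, loops being allowed, and write $j\to i$ when $(j,i)\in\cE$. Each edge carries a locally integrable kernel $\varphi_{ji}:[0,\infty)\to\rr$. Each vertex carries a $c_i$-Lipschitz function $h_i:\rr\to[0,\infty)$, with $c_i>0$, and we set $\mu_i=h_i(0)$. On a filtered probability space, we are given independent $(\cF_t)$-Poisson measures $\pi^i$ on $(0,\infty)^2$ with intensity $ds\,dz$. Counting processes start from $0$ and are finite at all times. The {\it inputs} of a family $Z=(Z^i)_{i\in\cS}$ of counting processes are
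$$
X^i_t=\sum_{j\to i}\int_0^{t-}\varphi_{ji}(t-s)dZ^j_s .
$$

\begin{defi}
A Hawkes process is a family $Z$ of adapted counting processes such that a.s., for all $i$, the sum defining $X^i_t$ converges absolutely for a.e. $t$, and
\begin{equation}\label{eq}
Z^i_t=\int_0^t\int_0^\infty \indiq_{\{z\le h_i(X^i_s)\}}\pi^i(ds\,dz),\qquad t\ge0 .
\end{equation}
Full uniqueness holds if any two Hawkes processes driven by the same Poisson measures, in the same filtration, are a.s. equal.
\end{defi}

The model is {\it linear} if $\varphi_{ji}\ge0$ and $h_i(x)=\mu_i+x$ for $x\ge0$.

Our starting point is \cite[Theorem 6]{dfh}. It assumes that there are weights $p_i>0$ and a locally integrable function $\phi$ such that
\begin{equation}\label{dfh}
\sum_i p_i\mu_i<\infty\qquad\hbox{and}\qquad \sum_{i\,:\,j\to i}c_ip_i|\varphi_{ji}|\le p_j\phi\quad\hbox{for all } j.
\end{equation}
It states that there is then exactly one Hawkes process such that $\sum_ip_i\E[Z^i_t]<\infty$ for all $t$. In the comments that follow, the authors express the belief that full uniqueness is false or hard to prove. Their test case is the nearest neighbour model on $\zz$ with $h(x)=1+x$ and $\varphi=1$, which they compare with Tychonov's counterexample for the heat equation.

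\subsection{Main results}

In Section \ref{sex}, we replace \eqref{dfh} by the a.s. finiteness of the minimal linear process with parameters $\mu_i$ and $c_i|\varphi_{ji}|$ (Theorem \ref{exist}). No moment is required, and the condition is necessary in the linear case.

Section \ref{slin} deals with linear processes on an arbitrary graph. Take as the length of an edge the mean delay of its kernel. Theorem \ref{lin} says that full uniqueness holds for all baselines and all amplitudes of the kernels if and only if every ray coming from infinity has infinite length. In particular, full uniqueness does hold in the test case of \cite{dfh}. The relevant analogue is Widder's theorem \cite{w} on nonnegative solutions of the heat equation. We borrow its principle: a positive solution that survives a little longer cannot have been too large far away.

In Section \ref{snn}, we consider a single nonlinear function $h$ and a single kernel on a graph of bounded degree, such as $\zz^d$. Under regularity conditions, Theorem \ref{nonlin} shows that full uniqueness holds exactly when $h$ is bounded or
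\begin{equation}\label{test}
I(h):=\int^\infty\frac{dx}{x\log^2(2+x/h(x))}=\infty .
\end{equation}
So it holds for $(1+x)_+$ and $\log(1+e^x)$, and fails for $\sqrt{1+|x|}$ and $\log(2+|x|)$, although \eqref{dfh} is satisfied in all four cases. When $h(x)\asymp x\exp(-(\log x)^\gamma)$ with $0<\gamma<1$, it holds if and only if $\gamma\le1/2$. We do not classify the functions $h$ of irregular growth, for which the test can fail (Remark \ref{irreg}).

\subsection{Notation}

For a predictable process $\lambda\ge0$, we say that $Z^i$ has {\it rate} $\lambda$ if it counts the atoms $(s,z)$ of $\pi^i$ with $z\le\lambda_s$. This count is a.s. finite on $[0,t]$ if and only if $\int_0^t\lambda_sds<\infty$ a.s. A predictable set of Lebesgue measure zero, such as the graph of $\lambda$, a.s. contains no atom. We write $Z\preceq Z'$ if, for each $i$, every jump of $Z^i$ is a jump of $Z'^i$. Convolution on $[0,\infty)$ is denoted by $\star$, and $u\asymp v$ means that $u/v$ lies between two positive constants.

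\section{Existence under the optimal condition}\label{sex}

Set $k_{ji}=c_i|\varphi_{ji}|$ and $(\cK W)^i_t=\sum_{j\to i}\int_0^{t-}k_{ji}(t-s)dW^j_s$. For $U\subset\cS$, start from $0$ and iterate the map sending $W$ to the family with rates $\indiq_{\{i\in U\}}(\mu_i+(\cK W)^i)$. The sets of accepted atoms increase. Their union $Y^U$, possibly not locally finite, has rates $\indiq_{\{i\in U\}}(\mu_i+(\cK Y^U)^i)$. By induction,
\begin{equation}\label{min}
\hbox{if $W^i$ has a rate at least $\mu_i+(\cK W)^i$ for each $i\in U$, then $Y^U\preceq W$.}
\end{equation}
We call $Y=Y^\cS$ the {\it linear majorant}. If $U_n\uparrow\cS$, then $Y^{U_n}\uparrow Y$, as one sees by applying \eqref{min} to the limit.

\begin{thm}\label{exist}
Assume that $Y^i_t<\infty$ a.s., for all $i$ and $t$. Then there is exactly one Hawkes process $Z\preceq Y$. Moreover, let $U_n\uparrow\cS$ be finite sets and let $Z^n$ be the Hawkes process on the subgraph induced by $U_n$. Then $\Pr(Z^{n,i}=Z^i\hbox{ on }[0,t])\to1$ for all $i$ and $t$.
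\end{thm}

By \eqref{min}, any linear Hawkes process with parameters $\mu_i$ and $k_{ji}$ dominates $Y$. Hence no weaker condition on $(\mu_i,k_{ji})$ guarantees existence.

Under \eqref{dfh}, the theorem of \cite{dfh} applied to these linear parameters gives $\sum_ip_i\E[Y^i_t]<\infty$. So Theorem \ref{exist} applies and yields the solution of \cite{dfh}. More generally, taking expectations in the iteration gives
\begin{equation}\label{paths}
\E[Y^i_T]\le T\mu_i+T\sum_{n\ge1}\ \sum_{i_n\to\dots\to i_0=i}\mu_{i_n}\int_0^T(k_{i_ni_{n-1}}\star\dots\star k_{i_1i_0})(t)dt .
\end{equation}
For nearest neighbour models, Proposition \ref{base} makes the condition explicit.

As no moment is available, we replace Gr\"onwall's lemma by a comparison in law.

\begin{lem}\label{cut}
Assume that $Y$ is finite. Let $Z,Z'$ have rates $\lambda^i,\lambda'^i\le\mu_i+(\cK Y)^i$, and let both satisfy \eqref{eq} for $i\in U$. Then $D^i_t=\int_0^t|d(Z^i_s-Z'^i_s)|$ satisfies
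$$
\E\big[e^{-Y^i_t}(e^{D^i_t}-1)\big]\le\E\big[e^{-Y^{U,i}_t}\big]-\E\big[e^{-Y^i_t}\big].
$$
\end{lem}

\begin{proof}
Delete the atoms $(s,z)$ of $\pi^i$ with $\lambda^i_s\wedge\lambda'^i_s<z\le\lambda^i_s\vee\lambda'^i_s$; these are the atoms counted by $D^i$. Lower the atoms above this strip by $|\lambda^i_s-\lambda'^i_s|$. The transformation is predictable, so the resulting measures $\hat\pi^i$ have compensator $ds\,dz$. They have no simultaneous atoms. They are therefore independent $(\cF_t)$-Poisson measures, see \cite[Theorem II.4.8]{js}.

With respect to $\hat\pi^i$, the process $Y^i-D^i$ has rate $\mu_i+(\cK Y)^i-|\lambda^i-\lambda'^i|$. For $i\in U$, we have $|\lambda^i-\lambda'^i|\le(\cK D)^i$, so this rate is a.e. at least $\mu_i+(\cK(Y-D))^i$. By \eqref{min}, $Y-D$ dominates the copy of $Y^U$ built from $\hat\pi$. Thus $\E[e^{-(Y^i_t-D^i_t)}]\le\E[e^{-Y^{U,i}_t}]$.
\end{proof}

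\begin{proof}[Proof of Theorem \ref{exist}]
If $Z\preceq Y$, then $h_i(X^i)\le\mu_i+(\cK Y)^i$. Uniqueness thus follows from Lemma \ref{cut} with $U=\cS$.

By the same bound, $Z^n$ is obtained by examining the jumps of $(Y^i)_{i\in U_n}$ in chronological order and keeping those allowed by \eqref{eq}. We set $Z^{n,i}=0$ for $i\notin U_n$. For $m\ge n$ and $M>0$, Lemma \ref{cut} gives
$$
\Pr(Z^{n,i}\not\equiv Z^{m,i}\hbox{ on }[0,t])\le\Pr(Y^i_t>M)+e^M\E\big[e^{-Y^{U_n,i}_t}-e^{-Y^i_t}\big].
$$
So the left side tends to $0$ as $n\to\infty$, uniformly in $m\ge n$. Along a subsequence, a.s., for each $i$ and $t$, the restriction of $Z^{n,i}$ to $[0,t]$ is eventually independent of $n$. This defines $Z\preceq Y$, and the whole sequence converges as stated.

Along the subsequence, the inputs of $Z^n$ at $i$ tend to $X^i_t$ whenever $(\cK Y)^i_t<\infty$, by dominated convergence. A.s., every atom $(s,z)$ of $\pi^i$ satisfies $(\cK Y)^i_s<\infty$ and $z\ne h_i(X^i_s)$. Hence $Z$ solves \eqref{eq}.
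\end{proof}

\section{Full uniqueness in the linear case}\label{slin}

Fix nonnegative kernels $(\varphi_e)_{e\in\cE}$. For $T>0$, the {\it $T$-length} of the edge $e$ is
$$
\tau_e(T)=\frac{\int_0^Tt\varphi_e(t)dt}{\int_0^T\varphi_e(t)dt},
$$
with $\tau_e(T)=T$ if the denominator vanishes. It is nondecreasing in $T$, and is unchanged when $\varphi_e$ is multiplied by a positive number. A {\it ray} is a sequence of distinct vertices $(i_k)_{k\ge0}$ such that $e_k=(i_k,i_{k-1})\in\cE$ for all $k\ge1$.

\begin{thm}\label{lin}
The following are equivalent.

(i) For every ray, there is $T>0$ such that $\sum_k\tau_{e_k}(T)=\infty$.

(ii) For all nonnegative numbers $(\mu_i)_{i\in\cS}$ and $(a_e)_{e\in\cE}$, full uniqueness holds for the linear model with baselines $\mu_i$ and kernels $a_e\varphi_e$.
\end{thm}

Degrees may be infinite, and nothing is assumed about the size of $\mu_i$ and $a_e$. Condition (i) always holds when $\varphi_e$ does not depend on $e$. For $\varphi_e(t)=e^{-b_et}$ with $b_e>0$, it says that $\sum_k1/b_{e_k}=\infty$ along every ray. Under (i), Theorems \ref{exist} and \ref{lin} settle the linear problem: there is exactly one solution if $Y$ is finite, and none otherwise.

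We use the branching structure of Hawkes-Oakes \cite{ho}, without assuming that each individual descends from an immigrant. Given a finite set $U\subset\cS$, a {\it branching tree in $U$} starts from one individual with a given site and a given nonnegative birth time. Each individual at site $j$ has children at site $i\in U$ after delays forming a Poisson process of intensity $\varphi_{ji}$, all these processes being independent. For $T$ fixed, $\tau(x)$ denotes the total $T$-length of the edges followed from the initial individual to the individual $x$.

The next lemma says that a long and fast line of descent is unlikely to come with only a few others. Its proof resamples one delay, in the spirit of the modification arguments of first-passage percolation, see van den Berg-Kesten \cite{bk}.

\begin{lem}\label{switch}
Fix $i\in U$, $t,T>0$, an integer $M\ge1$ and $R>t$. In a branching tree in $U$, let $N$ be the number of individuals born at $i$ by time $t+T$. Let $B=\{N\ge1\}$. Let $A$ be the event that $N\le M$ and that some individual $x$ born at $i$ by time $t$ has $\tau(x)\ge R$. Then
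$$
\Pr(A)\le\frac{M(t+T)}{R-t}\Pr(B).
$$
\end{lem}

\begin{proof}
Discard the children with delay larger than $t+T$, and their descendants. Condition on the remaining genealogy and on the sites, siblings being listed in random order. The delays are then independent, and a delay along $e$ has density proportional to $\varphi_e$ on $(0,t+T]$.

Fix an individual $x$ at site $i$, with birth time $b(x)$. Consider one delay $\theta$ on its ancestral line, along an edge $e$, and freeze all the other delays. Let $\alpha(\theta)$ be the indicator of $\{b(x)\le t,\,N\le M\}$ and $\beta(\theta)$ that of $\{b(x)\le t+T,\,N\le M\}$. Increasing a delay cannot increase $N$. Hence $\alpha(y)\le\beta(y')$ whenever $y\le y'\le T$. We claim that
\begin{equation}\label{one}
\E[(\tau_e(T)-\theta)\alpha(\theta)]\le\E[\theta\beta(\theta)].
\end{equation}
If $q=\Pr(\theta\le T)$ is zero, the left side is nonpositive. Otherwise, let $\theta'$ be an independent copy of $\theta$. Since $q\tau_e(T)=\E[\theta'\indiq_{\{\theta'\le T\}}]$,
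\begin{align*}
q\E[(\tau_e(T)-\theta)\alpha(\theta)]&=\E[(\theta'-\theta)\indiq_{\{\theta'\le T\}}\alpha(\theta)]
\le\E[\theta'\indiq_{\{\theta\le\theta'\le T\}}\alpha(\theta)]\\
&\le\E[\theta'\beta(\theta')\indiq_{\{\theta\le T\}}]=q\E[\theta\beta(\theta)].
\end{align*}
Integrating \eqref{one} over the other delays and summing along the line of $x$, we get
$$
(\tau(x)-t)\Pr(b(x)\le t,\,N\le M)\le(t+T)\Pr(b(x)\le t+T,\,N\le M).
$$
Now sum over the individuals $x$ at $i$ with $\tau(x)\ge R$. This gives $(R-t)\Pr(A)\le(t+T)\E[N\indiq_{\{N\le M\}}]\le M(t+T)\Pr(B)$. It remains to average over the genealogy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
In Steps 1 to 3, we assume (i) and consider a linear Hawkes process $Z$. Deleting the edges with $a_e=0$ and renaming the kernels, we may take $a_e=1$.

\vip
{\it Step 1. The genealogy.} Call the jumps of $Z$ individuals. At time $t$, divide $(0,\mu_i+X^i_t]$ into an interval of length $\mu_i$ and, for each individual born at a site $j\to i$ at a time $s<t$, an interval of length $\varphi_{ji}(t-s)$. We order these intervals by a fixed enumeration of the pairs (site, rank of the jump), so that the division is predictable. The interval containing the atom of a new individual tells whether it is an immigrant and, if not, who its parent is.

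Fix $U\subset\cS$. A {\it root} is an individual in $U$ that is an immigrant or has its parent outside $U$. Its {\it tree} consists of its descendants along lines that stay in $U$. Give the label $(j,k)$ to the $k$-th root at $j$, and the label $x(i,k)$ to the $k$-th child at $i\in U$ of the individual labelled $x$. A label $x$ determines a site $j(x)$. Its birth time $T_x$ is a stopping time, infinite if the label is never used.

Let $\zeta^x$ be the point measure on $U\times(0,\infty)$ recording the sites and delays of the children of $x$, and set $\nu^x(\{i\}\times dr)=\varphi_{j(x)i}(r)dr$. If $T_x=\infty$, take for $\zeta^x$ an auxiliary independent Poisson measure with intensity $\nu^x$. Add a label $\emptyset$, born at time $0$, with $\zeta^\emptyset$ recording the immigrants and $\nu^\emptyset(\{i\}\times dr)=\mu_idr$.

Take bounded compactly supported functions $g_x\ge0$, all but finitely many being zero, and set
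$$
M^x_t=\exp\Big(-\int_{\{r\le t-T_x\}}g_xd\zeta^x+\int_{\{r\le t-T_x\}}(1-e^{-g_x})d\nu^x\Big).
$$
These are bounded martingales of finite variation without common jumps. Their product is thus a bounded martingale. Integrating out the auxiliary measures, we obtain, for any stopping time $\sigma$,
$$
\E\Big[\prod_xe^{-\zeta^x(g_x)}\Big|\cF_\sigma\Big]=\prod_xM^x_\sigma\exp\big(-\nu^x(1-e^{-g_x})\big).
$$
So, given $\cF_\sigma$, the $\zeta^x$ are independent, and those with $T_x\ge\sigma$ are Poisson with intensity $\nu^x$. This has two consequences.

(a) Take $U=\cS$ and $\sigma=0$. The individuals with finitely many ancestors form a process whose law depends only on the parameters.

(b) Take $U$ finite, so that the roots can be listed by their birth times $\sigma_1,\sigma_2,\dots$ in increasing order. Let $\cG_k$ be generated by $\cF_{\sigma_k}$ and by the entire trees of the first $k-1$ roots. Given $\cG_k$, on $\{\sigma_k<\infty\}$, the tree of the $k$-th root is a branching tree in $U$.

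\vip
{\it Step 2. All ancestral lines are finite.} An infinite ancestral line visits each site finitely often, because $Z^j_t<\infty$. Erasing its loops leaves a ray. By (i), the line has infinite $T$-length for some integer $T$. It thus suffices to fix $i\in\cS$ and integers $t,T,M\ge1$, and to show that the following event $\Omega_0$ is negligible: $Z^i_{t+T}\le M$, and some individual born at $i$ by time $t$ has an ancestral line of infinite $T$-length.

Fix $R>t$ and a finite set $U\ni i$. Let $A_k,B_k\subset\{\sigma_k<\infty\}$ be the events of Lemma \ref{switch} for the $k$-th tree. The variable $S_k=\sum_{l<k}\indiq_{B_l}$ is $\cG_k$-measurable. By (b) and Lemma \ref{switch},
$$
\sum_k\Pr(A_k,\,S_k<M)\le\frac{M(t+T)}{R-t}\E\Big[\sum_k\indiq_{B_k}\indiq_{\{S_k<M\}}\Big]\le\frac{M^2(t+T)}{R-t}.
$$
Let $U$ increase to $\cS$. On $\Omega_0$, the set $U$ eventually contains a final portion of the ancestral line with $T$-length at least $R$. Then $A_k\cap\{S_k<M\}$ occurs for some $k$, since the trees are disjoint. By Fatou's lemma, $\Pr(\Omega_0)\le M^2(t+T)/(R-t)$. We let $R\to\infty$.

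\vip
{\it Step 3.} By \eqref{min}, $Y\preceq Z$, so $Y$ is also a linear Hawkes process. By Step 2 and (a), $Y$ and $Z$ have the same law. Hence $Z=Y$ a.s., which proves (ii).

\vip
{\it Step 4. The converse: a solution of the mean equation.} Suppose that some ray has finite $T$-length for every $T$. Dropping its first edges, we may assume that $\sum_k\tau_{e_k}(1)\le1/2$. Then $\nu_k=\varphi_{e_k}/\int_0^1\varphi_{e_k}$ is well defined. For $T\ge1$ and $b_k=\int_1^T\nu_k$, we have $\tau_{e_k}(T)\ge b_k/(1+b_k)$. Therefore $C_T=\prod_k\int_0^T\nu_k$ is finite.

By a diagonal extraction, the measures $\nu_{k+1}\star\dots\star\nu_n$ converge vaguely on $[0,\infty)$ to limits $\rho_k$, for all $k\ge0$, along a sequence $n\to\infty$. We have $\rho_{k-1}=\nu_k\star\rho_k$, so the $\rho_k$ are locally integrable functions. Markov's inequality, applied to a sum of independent variables with densities $\nu_k\indiq_{[0,1]}$, gives $\int_0^1\rho_0\ge1/2$.

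\vip
{\it Step 5. The converse: a nonzero process.} Take $\mu_i=0$, put the kernel $(A_{k-1}/A_k)\nu_k$ on $e_k$, and put $0$ on the other edges. The integers $1=A_0\le A_1\le\dots$ are chosen below. Let $Z^n$ have rate $A_n\rho_n$ at $i_n$, solve \eqref{eq} at $i_{n-1},\dots,i_0$, and vanish elsewhere. Its mean rate at $i_k$ is $A_k\rho_k$ for $k\le n$. The expected number of discrepancies between $Z^n$ and $Z^{n-1}$ at $i_{n-1}$ during $[0,n]$ is
$$
\e_n=A_{n-1}\int_0^n\E\Big|\frac1{A_n}\int_0^{t-}\nu_n(t-s)dZ^{n,i_n}_s-\rho_{n-1}(t)\Big|dt .
$$
At any $i_k$ with $k<n$, it is at most $C_n\e_n$. Now $Z^{n,i_n}$ is a sum of $A_n$ independent Poisson processes with intensity $\rho_n$. By the law of large numbers in $L^1$ and dominated convergence, $\e_n\to0$ as $A_n\to\infty$. Choose $A_n$ such that $C_n\e_n\le2^{-n}$.

At each site and on each bounded time interval, $Z^n$ then converges in $L^1$ and is a.s. eventually independent of $n$. The limit is a Hawkes process with $\E[Z^{i_0}_1]\ge1/2$. Since $0$ is another one, (ii) fails.
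\end{proof}

\section{Nearest neighbour model}\label{snn}

\begin{assumption}\label{nn}
(a) The graph is infinite, connected and symmetric, and each vertex has at most $\Delta$ neighbours.

(b) All the kernels equal one locally integrable function $\varphi$, which is bounded below on bounded sets. There are $a>0$ and $t_0\in(0,1]$ such that $\varphi(t)\asymp t^{a-1}$ on $(0,t_0]$.

(c) All the $h_i$ equal one Lipschitz function $h$. Either $h$ is bounded on $[0,\infty)$, or $\log h(e^u)=f(u)+O(1)$ as $u\to\infty$, where $f$ increases to infinity and is convex or concave on a half-line.
\end{assumption}

Point (b) covers exponential, Erlang and fractional kernels, and allows delayed inhibition. Point (c) holds for a Lipschitz function that is comparable at infinity to one of Hardy's logarithmico-exponential functions. In particular it holds, with $I(h)=\infty$, as soon as $\liminf_{x\to\infty}h(x)/x>0$. We denote by $|i|$ the graph distance from $i$ to a fixed vertex $o$. Condition \eqref{dfh} holds with $p_i=(2\Delta)^{-|i|}$.

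\begin{thm}\label{nonlin}
Suppose that Assumption \ref{nn} holds, and recall \eqref{test}.

(i) If $h$ is bounded on $[0,\infty)$, or if $I(h)=\infty$, there is exactly one Hawkes process.

(ii) If $h$ is nondecreasing and unbounded on $[0,\infty)$, if $\varphi\ge0$ and if $I(h)<\infty$, there is a continuum of Hawkes processes with distinct laws. They are adapted to the filtration of the Poisson measures and satisfy $\E[Z^i_t]<\infty$ for all $i$ and $t$.
\end{thm}

The criterion does not involve the graph, the exponent $a$ or the size of $\varphi$. In particular, subcriticality does not restore uniqueness.

Here is a heuristic reading. A burst of height $e^u$ loses about $\ell(u)=u-f(u)$ in logarithmic height at each edge it crosses. The most efficient relay spends a time proportional to $1/\ell(u)$ on that edge. So the journey from infinity takes a time of order $\int^\infty\ell(u)^{-2}du$, which is essentially $I(h)$.

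We also obtain the exact growth allowed for the baselines in the linear case. For comparison, \eqref{dfh} forces $p_i\ge c^{|i|}p_o$ for some $c>0$, and so permits only exponential growth.

\begin{prop}\label{base}
Consider a linear model satisfying Assumption \ref{nn}-(a)-(b). A Hawkes process exists if and only if $|i|^{-a}\mu_i^{1/|i|}\to0$ as $|i|\to\infty$. It is then unique.
\end{prop}

\subsection{Preliminary estimates}

By Assumption \ref{nn}-(b), for $T,p>0$ and $n\ge1$,
\begin{equation}\label{lap}
\int_0^T|\varphi(r)|e^{-pr}dr\le C_Tp^{-a},\qquad\int_0^T|\varphi|^{\star n}(r)dr\le(C_Te^Tn^{-a})^n .
\end{equation}
The second bound follows from the first with $p=n$. Under Assumption \ref{nn}, \eqref{paths} thus gives $\sup_i\E[Y^i_T]<\infty$. We denote by $\tZ$ the solution given by Theorem \ref{exist}.

In the other direction, there is $\kappa_0>0$ with the following property, because the time lags involved lie in $[r,3r]$.

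\vip\noindent
(R) {\it Let $r/2\le r'\le r\le t_0/3$ and $j\to i$. If $Z^j$ has at least $\lambda'r'/2$ jumps in $(s-r',s]$, these jumps contribute at least $\kappa_0\lambda'r^a$ to $X^i_t$ for all $t\in(s+r,s+2r]$.}
\vip

We call a rectangle $(s-r,s]\times(0,\lambda]$ {\it good} for $\pi^i$ if it contains at least $\lambda r/2$ atoms. By Chebyshev's inequality, this fails with probability at most $4/(\lambda r)$.

In the rest of this subsection, Assumption \ref{nn} holds and $h$ is unbounded on $[0,\infty)$. Both parts of Theorem \ref{nonlin} use an approximate travelling wave, with logarithmic height $w$, slope of order $L$ and speed of order $v$. It is built in the appendix. Set $J=\rr$ if $I(h)=\infty$, and $J=[0,\infty)$ otherwise.

\begin{lem}\label{wave}
One can choose a nondecreasing $1$-Lipschitz function $f:\rr\to\rr$, with $f(0)=0$ and $\log h(e^u)=f(u)+O(1)$ as $u\to\infty$, and constants $C_0,v_0\ge1$, such that the following holds. For each $v\ge v_0$, there are nondecreasing functions $w$ and $L\ge2$ on $J$, with $w(0)=0$, such that for all $\xi\le\xi'$ in $J$:

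(a) $L(\xi+1)\le2L(\xi)$ and $w(\xi')-w(\xi)\ge L(\xi)(\xi'-\xi)/4$;

(b) $|f(w(\xi+1))-w(\xi)-a\log(vL(\xi))|\le C_0$;

(c) $\sum_{n\ge0}1/L(n)=\infty$ if and only if $I(h)=\infty$;

(d) if $I(h)=\infty$, then $L(0)\ge a\log v$ and $w(\xi')-w(\xi)\le2L(\xi')(\xi'-\xi)$.
\end{lem}

Since $f$ is nondecreasing and $1$-Lipschitz, there are $C_1$, $u_1$ and $\kappa_1\in(0,1]$ such that
\begin{align}
h(x)&\le C_1e^{f(u)}(1+xe^{-u})&&\hbox{for } x\ge0,\ u\ge0,\label{hup}\\
h(x)&\ge\kappa_1e^{f(u)}&&\hbox{for } x\ge e^u,\ u\ge u_1.\label{hlow}
\end{align}
Set $\eta=1/(2C_1\Delta)$ and $g(\xi)=\exp(-f(w(\xi)_+))$. The weight $g$ is nonincreasing, and equals $1$ for $\xi\le0$. We first show that a fast wave is an upper barrier.

\begin{lem}\label{up}
Assume that $\varphi\ge0$ on $(0,T]$. There is $K_T$, independent of $v$, such that with $V=K_Tv$ and $n_i=|i|-m$, any family $Z$ of counting processes satisfies
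$$
\int_0^tg(n_i+Vs)h(X^i_s)ds\le C_1T+\frac1{2\Delta}\sum_{j\to i}\int_0^tg(n_j+Vs)dZ^j_s
$$
for all $i$ and all $t\le T$, provided that either $m=0$, or $I(h)=\infty$ and $\int_0^t\varphi\le\eta$.
\end{lem}

\begin{proof}
By \eqref{hup}, the integrand on the left is at most $C_1+C_1e^{-w(n_i+Vs)_+}X^i_s$. By Fubini's theorem, and since $n_j\le n_i+1$ for $j\to i$, it suffices to check that
$$
\int_0^t\varphi(r)e^{-w(\xi+Vr)_+}dr\le\eta g(\xi+1)\qquad\hbox{for }\xi\ge-m .
$$
If $\xi<-1$, this follows from $\int_0^t\varphi\le\eta$. Otherwise, Lemma \ref{wave}-(a)-(b) and \eqref{lap} bound the left side by
$$
e^{-w(\xi)}C_T(VL(\xi)/4)^{-a}\le C_T(4/K_T)^ae^{C_0}g(\xi+1).
$$
We take $K_T$ large enough.
\end{proof}

We next show that a burst can be relayed along the wave, and can even gain on it.

\begin{lem}\label{low}
Let $\xi_0\ge0$. Define either $\xi_{n+1}=\xi_n+1$ for all $n$ or, when $I(h)=\infty$, $\xi_{n+1}=\xi_n+1-1/L(\xi_n)$ for all $n$. There are $\kappa,\kappa_2>0$, independent of $v$ and $\xi_0$, such that
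$$
\lambda_n=\kappa_1e^{f(w(\xi_n))}\qquad\hbox{and}\qquad r_n=\frac{\kappa}{vL(\xi_n)}
$$
satisfy $r_n/2\le r_{n+1}\le r_n$ and $\kappa_0\lambda_{n+1}r_n^a\ge2e^{w(\xi_n)}$. If $\xi_n\ge2$, they also satisfy $\lambda_nr_n\ge\kappa_2e^{\xi_n/2}/v$.
\end{lem}

\begin{proof}
The first point follows from Lemma \ref{wave}-(a). In both cases $w(\xi_{n+1})\ge w(\xi_n+1)-4$, using (a) and (d) in the second one. So (b) gives
$$
f(w(\xi_{n+1}))\ge w(\xi_n)+a\log(vL(\xi_n))-C_0-4.
$$
This is the second point if $\kappa_0\kappa_1\kappa^a=2e^{C_0+4}$. Finally, for $\xi\ge2$,
$$
f(w(\xi))+C_0\ge w(\xi-1)\ge w(\xi-2)+L(\xi-2)/4\ge(\xi-2)/2+L(\xi)/16 .
$$
The last point follows, because $e^{L/16}\ge L/16$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{nonlin}-(i)]
Let $Z$ be a Hawkes process. Choose $\delta\in(0,t_0]$ such that $\Delta|h|_{lip}\int_0^\delta\varphi\le1/2$. If $h$ is unbounded on $[0,\infty)$, set $K=K_{t_0}$ and require also that
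$$
\int_0^\delta\varphi\le\eta\qquad\hbox{and}\qquad(2+8\kappa K)\delta\le t_0.
$$
We assume that $Z=\tZ$ a.s. on $[0,t_1]$, for some $t_1\ge0$, and prove that $Z^o=\tZ^o$ a.s. on $[0,t_1+\delta]$. This suffices, since $\delta$ depends neither on $t_1$ nor on $o$.

\vip
{\it Step 1. Reduction.} Move the origin of time to $t_1$, and let $Z,\tZ$ now denote the increments after $t_1$, with inputs $X,\tilde X$. Their rates are $h(B^i_t+X^i_t)$ and $h(B^i_t+\tilde X^i_t)$, where $B^i$ is the input due to the common past. Since this past is dominated by $Y$, we have $\sup_i\E[\int_0^1|B^i_t|dt]<\infty$. Since $\varphi$ is locally bounded below, we also have $B^i\ge-\beta_i$ on $[0,1]$, for some variables $\beta_i\ge0$ with $\sup_i\E[\beta_i]<\infty$. We will find, for each large integer $R$, a stopping time $\sigma$ such that
\begin{equation}\label{goal}
\max_{|i|\le R}\E[Z^i_{\delta\wedge\sigma}]\le C\qquad\hbox{and}\qquad\lim_{R\to\infty}\Pr(\sigma\le\delta)=0 .
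\end{equation}
Here and below, $C$ does not depend on $R$.

Granting \eqref{goal}, set $d_i=\E[\int_0^{\delta\wedge\sigma}|d(Z^i_t-\tZ^i_t)|]$. Then $d_i\le C$ for $|i|\le R$. By the Lipschitz property and Fubini's theorem, as in \cite{dfh},
$$
d_i\le|h|_{lip}\Big(\int_0^\delta\varphi\Big)\sum_{j\to i}d_j\le\frac12\max_{j\to i}d_j .
$$
So $\Pr(Z^o\not\equiv\tZ^o\hbox{ on }[0,\delta])\le C2^{-R}+\Pr(\sigma\le\delta)$, which tends to $0$.

On $[0,\delta]$, we have $X^i\ge0$ and $h(B^i+X^i)\le h(X^i)+|h|_{lip}|B^i|$. If $h$ is bounded on $[0,\infty)$, \eqref{goal} therefore holds with $\sigma=\infty$. From now on, $h$ is unbounded and $I(h)=\infty$.

\vip
{\it Step 2. The stopping time.} Take $v=R/(K\delta)$, so that $V=Kv=R/\delta$. Set $\xi_0=R$ and $\xi_{n+1}=\xi_n+1-1/L(\xi_n)$. Then $R+n/2\le\xi_n\le R+n$. By Lemma \ref{wave}-(c), there is a smallest $N$ such that $\sum_{n<N}1/L(\xi_n)\ge3R$. We have $N\ge6R$ and, with the notation of Lemma \ref{low},
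\begin{equation}\label{N}
\xi_N\le N-2R,\qquad\sum_{n<N}r_n\le\frac{\kappa(3R+1)}v\le4\kappa K\delta .
\end{equation}
Let $P=1/g(N-2R)\ge1$, and let $\sigma$ be the first time at which $Z^j_t\ge P$ for some $j$ with $|j|=N$.

\vip
{\it Step 3. The bound before $\sigma$.} Put $n_i=|i|-2R$. Let $\sigma_k$ be the first time at which $\sum_{|j|\le N}Z^j_t$ reaches $k$. For $|i|\le N$, consider the finite numbers
$$
q_i=\E\Big[\int_0^{\delta\wedge\sigma\wedge\sigma_k}g(n_i+Vt)dZ^i_t\Big].
$$
If $|i|=N$, then $q_i\le(P+1)/P\le2$. If $|i|<N$, compensation, Lemma \ref{up} and the bound on $B^i$ give $q_i\le C+\frac12\max_{|j|\le N}q_j$. Hence $\max_iq_i\le C$, uniformly in $k$ and $R$. For $|i|\le R$ and $t\le\delta$, we have $n_i+Vt\le0$, so the weight equals $1$. Letting $k\to\infty$ proves the first half of \eqref{goal}.

\vip
{\it Step 4. If $\sigma\le\delta$, a large burst reaches $o$.} Take $R$ so large that $r_0\le\min\{\delta,t_0/3\}$ and $w(R)\ge u_1$. Let $S$ be the first positive multiple of $r_N$ such that some site at distance $N$ from $o$ has at least $\lambda_Nr_N/2$ jumps in $(S-r_N,S]$. This is a stopping time. The interval $(0,\delta]$ is covered by at most $2\delta/r_N$ such windows, and $\lambda_N\le P$ by \eqref{N}. Since $\delta\le1$, we conclude that $\sigma\le\delta$ implies $S\le2\delta$.

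On $\{S\le2\delta\}$, choose in an $\cF_S$-measurable way such a site $i_N$ and a geodesic $i_N\to\dots\to i_0=o$. Put $s_N=S$ and $s_n=s_{n+1}+2r_n$. By \eqref{N}, $s_0\le t_0$. Let $G$ be the event that $(s_n-r_n,s_n]\times(0,\lambda_n]$ is good for $\pi^{i_n}$, for all $n<N$. These rectangles lie after $S$, so Lemma \ref{low} gives
$$
\Pr(S\le2\delta,\,G^c)\le\sum_{n\ge0}\frac4{\lambda_nr_n}\le Cve^{-R/2}\longrightarrow0 .
$$
Let $H$ be the event that $\beta_i\le e^{w(\xi_{|i|})}$ for all $i$. By Lemma \ref{wave}-(a)-(d), $w(\xi_n)\ge(a\log v)(R+n/2)/4$. Markov's inequality yields
$$
\Pr(H^c)\le C\sum_{n\ge0}\Delta^nv^{-a(R+n/2)/4}\longrightarrow0 .
$$

On $\{S\le2\delta\}\cap G\cap H$, we check by downward induction that $Z^{i_n}$ has at least $\lambda_nr_n/2$ jumps in $(s_n-r_n,s_n]$. This is true for $n=N$. Suppose it is true for $n+1$. All the jumps contribute nonnegatively to $X$ up to time $t_0$. So (R) and Lemma \ref{low} give, on $(s_n-r_n,s_n]$,
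$$
B^{i_n}+X^{i_n}\ge2e^{w(\xi_n)}-\beta_{i_n}\ge e^{w(\xi_n)} .
$$
By \eqref{hlow}, the rate of $Z^{i_n}$ is at least $\lambda_n$ on this interval, and all the atoms of the good rectangle are accepted. This completes the induction, and
$$
\Pr(\sigma\le\delta)\le\Pr(Z^o_{t_0}\ge\lambda_0r_0/2)+o(1).
$$
Finally, $\lambda_0r_0\ge\kappa_2e^{R/2}/v\to\infty$, while $Z^o_{t_0}$ is a.s. finite and does not depend on $R$. This proves \eqref{goal}.
\end{proof}

\subsection{Solutions coming from infinity}

\begin{proof}[Proof of Theorem \ref{nonlin}-(ii)]
For a family $Z$ with inputs $X$, let $\Psi(Z)$ be the family with rates $h(X^i)$. The map $\Psi$ is nondecreasing for $\preceq$. Fix $s\ge0$. By K\"onig's lemma, there is a ray $(i_n)$ with $|i_n|=n$.

\vip
{\it Step 1. A subsolution.} Use Lemma \ref{low} with $v=v_0$ and $\xi_n=n$. By Lemma \ref{wave}-(c), $\sum_nr_n<\infty$, so that $s_n=s+2\sum_{k\ge n}r_k$ decreases to $s$. Choose $n_0$ such that
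$$
r_{n_0}\le t_0/3,\qquad w(n_0)\ge u_1,\qquad\sum_{n\ge n_0}\frac4{\lambda_nr_n}\le\frac12 .
$$
For $n\ge n_0$, let $G_n$ be the event that $(s_k-r_k,s_k]\times(0,\lambda_k]$ is good for $\pi^{i_k}$, for all $k>n$. It depends only on the Poisson measures up to time $s_{n+1}$, and $\Pr(G_n)\ge1/2$.

Let $W^{i_n}$ have the predictable rate $\lambda_n\indiq_{G_n}\indiq_{(s_n-r_n,s_n]}$ for $n\ge n_0$, and let the other components of $W$ vanish. On $G_n$, the process $W^{i_{n+1}}$ has at least $\lambda_{n+1}r_{n+1}/2$ jumps in $(s_{n+1}-r_{n+1},s_{n+1}]$. By (R), Lemma \ref{low} and \eqref{hlow}, the rate of $\Psi(W)^{i_n}$ is then at least $\lambda_n$ on $(s_n-r_n,s_n]$. Hence $W\preceq\Psi(W)$, and the iterates $\Psi^k(W)$ increase to a limit $Z$.

\vip
{\it Step 2. No explosion.} Fix any $T>0$, set $V=K_Tv_0$ and define
$$
q(W')=\sup_i\E\Big[\int_0^Tg(|i|+Vt)dW'^i_t\Big].
$$
We have $q(W)\le\sup_ng(n)\lambda_nr_n\le r_0$. Lemma \ref{up} with $m=0$ gives $q(\Psi(W'))\le C_1T+q(W')/2$. So $q(\Psi^k(W))$ is bounded in $k$, and $\E[Z^i_T]<\infty$ for all $i$. The inputs of $\Psi^k(W)$ increase to those of $Z$, which are a.e. finite. As $h$ is continuous and nondecreasing on $[0,\infty)$, $Z$ solves \eqref{eq}.

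\vip
{\it Step 3. Distinct laws.} On $[0,s]$ we have $W=0$, whence $Z\preceq Y$ there and $\sup_i\E[Z^i_s]<\infty$. For $t>s$ and $n$ large, $\E[Z^{i_n}_t]\ge\lambda_nr_n/2$, which tends to infinity. Thus the law of $Z$ determines $s$.
\end{proof}

\begin{rk}\label{irreg}
Point (i) of Theorem \ref{nonlin} fails without the regularity in Assumption \ref{nn}-(c). On $\zz$, with edges $|i-j|\le1$ and $\varphi=1$, there is a nondecreasing Lipschitz function $h$, with $h(x)\ge x/\log^5x$ for large $x$, for which full uniqueness does not hold.
\end{rk}

\begin{proof}
For $n\ge1$, set $\lambda_n=(n!)^4$ and $r_n=n^{-2}$. Let $h=\lambda_n$ on $[n\lambda_n,n\lambda_{n+1}]$, let $h=1$ on $(-\infty,1]$, and interpolate linearly. This function is nondecreasing and $1$-Lipschitz. On $[n\lambda_n,(n+1)\lambda_{n+1}]$, we have $x/h(x)\le(n+1)^5\le\log^5x$ for $n$ large. Since $\kappa_0\lambda_{n+1}r_n\ge n\lambda_n$ for $n$ large, Steps 1 and 3 above apply.

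To replace Step 2, fix $T$. By the Borel-Cantelli lemma, there is a.s. an integer $m\ge6T$ such that $\pi^j((0,T]\times(0,\lambda_k])\le2T\lambda_k$ whenever $k\ge m\vee|j|$. By induction, all the iterates have rate at most $\lambda_{m\vee|i|}$ at $i$ on $[0,T]$. Indeed, with $k=m\vee|i|$, this bound makes the input at $i$ at most $6T\lambda_{k+1}\le k\lambda_{k+1}$.
\end{proof}

\subsection{Unbounded baselines}

\begin{proof}[Proof of Proposition \ref{base}]
Uniqueness follows from Theorem \ref{lin}. By \eqref{paths} and \eqref{lap},
$$
\E[Y^i_T]\le T\mu_i+T\sum_{n\ge1}(\Delta C_Te^Tn^{-a})^n\max_{|j|\le|i|+n}\mu_j .
$$
Under the stated condition, the $n$-th root of the general term tends to $0$, and Theorem \ref{exist} gives existence.

Conversely, let $Z$ be a solution. Suppose that, for some $\e>0$, there are sites $j$ with $N=|j|$ arbitrarily large and $\mu_j\ge(\e N^a)^N$. Define $T$ by $\kappa_0\e T^a=2$, and set
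$$
r=T/N,\qquad\lambda_N=(\e N^a)^N,\qquad\lambda_n=\kappa_0r^a\lambda_{n+1},\qquad s_n=r+2(N-n)r .
$$
For $N$ large, $r\le t_0/3$ and $\lambda_n\ge\lambda_0=2^N$ for all $n\le N$. Take a geodesic $j=i_N\to\dots\to i_0=o$. With probability at least $1-4(N+1)/(2^Nr)$, each rectangle $(s_n-r,s_n]\times(0,\lambda_n]$ is good for $\pi^{i_n}$. By (R) and downward induction, all their atoms are then accepted, so that $Z^o_{3T}\ge2^Nr/2$. Letting $N\to\infty$ contradicts $Z^o_{3T}<\infty$.
\end{proof}

\section{Appendix: construction of the wave}

\begin{proof}[Proof of Lemma \ref{wave}]
Derivatives are taken on the right. Let $f$ be as in Assumption \ref{nn}-(c). Its derivative is eventually monotone, and $f(u)\le u+C$ for large $u$ because $h$ is Lipschitz. So $f'$ has a limit in $[0,1]$. Choose $v_0$ such that $b=a\log v\ge\max\{a,4\}$ for $v\ge v_0$. We always set $f(u)=u$ for $u\le0$.

\vip
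{\it Case 1: $\lim f'<1$.} Then $I(h)<\infty$. Changing $f$ on a bounded interval and adding a constant, we make it an increasing $\alpha$-Lipschitz bijection of $[0,\infty)$, for some $\alpha\in[1/2,1)$. Set $L(\xi)=2\alpha^{-\xi}$. Define $w$, affine on $[0,1]$, by $w(0)=0$ and
$$
w(\xi+1)=f^{-1}\big(w(\xi)+a\log(vL(\xi))\big),\qquad\xi\ge0 .
$$
On $[0,1]$, the slope of $w$ is at least $b\ge4\ge L$. As $f^{-1}$ expands distances by a factor at least $1/\alpha$, induction gives $w(\xi')-w(\xi)\ge\int_\xi^{\xi'}L$. Points (a), (b) and (c) follow.

\vip
{\it Case 2: $\lim f'=1$.} If $f$ is concave, then $f(u)-u$ is eventually nondecreasing and bounded above, and we may replace $f(u)$ by $u$. So we may assume that $\ell(u)=u-f(u)$ is concave and nondecreasing on a half-line. Extend it to the left by its tangent at a distant point, and subtract a constant. We then have $\ell(0)=0$, $\ell$ concave on $[0,\infty)$ and $0\le\ell'\le1/4$, while $\ell=0$ on $(-\infty,0]$. Put
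$$
G=\ell+b+a\log(\ell+b).
$$
Then $0\le G'\le1/2$, and $G'$ is nonincreasing on $[0,\infty)$. The map $u\mapsto u-G(u)$ is an increasing bi-Lipschitz bijection of $\rr$. We can thus define an increasing locally Lipschitz function $w$ on $\rr$ by
$$
w(\xi)=G(0)\xi\quad(\xi\le0),\qquad w(\xi+1)-G(w(\xi+1))=w(\xi)\quad(\xi\in\rr).
$$
Set $L(\xi)=G(w(\xi))=w(\xi)-w(\xi-1)$. This function is nondecreasing and at least $b$.

Let $\gamma(\xi)=G'(w(\xi))$, and let $\bar\gamma(\xi)$ be the mean value of $G'$ over $[w(\xi),w(\xi+1)]$. Then
$$
L(\xi)=(1-\bar\gamma(\xi))L(\xi+1),\qquad w'(\xi)=(1-\gamma(\xi+1))w'(\xi+1).
$$
In particular, $L(\xi+1)\le2L(\xi)$. The function $\rho=w'/L$ equals $1$ on $(-\infty,0)$ and satisfies
$$
\frac{\rho(\xi+1)}{\rho(\xi)}=\frac{1-\bar\gamma(\xi)}{1-\gamma(\xi+1)} .
$$
For $\xi\in[-1,0)$, this ratio lies in $[1/2,2]$. For $\xi\ge0$, it lies between $(1-\gamma(\xi))/(1-\gamma(\xi+1))$ and $1$, because $G'$ is nonincreasing. These lower bounds telescope, so $1/4\le\rho\le2$ everywhere. This proves (a) and (d).

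Next, with $u=w(\xi+1)$,
$$
f(u)-w(\xi)=G(u)-\ell(u)=a\log\big(v(\ell(u)+b)\big).
$$
Since $\ell+b\le G\le(1+a)(\ell+b)$, the ratio $(\ell(u)+b)/L(\xi)$ lies in $[1/(1+a),2]$. This proves (b), with $C_0$ depending only on $a$.

Finally,
$$
\int_0^\infty\frac{d\xi}{L(\xi)}\asymp\int_0^\infty\frac{w'(\xi)}{L(\xi)^2}d\xi=\int_0^\infty\frac{du}{G(u)^2}.
$$
For $v$ fixed and $u$ large, $G(u)\asymp1+\ell(u)\asymp\log(2+e^u/h(e^u))$. The substitution $x=e^u$ gives (c).
\end{proof}

\end{document}
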